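\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{quest}[theorem]{Question}
\newtheorem{ex}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\cP}{\mathcal P}
\newcommand{\cW}{\mathcal W}
\newcommand{\cV}{\mathcal V}
\newcommand{\Min}{\mathit{Min}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\dist}{dist}

\title{Conformal sub-Laplacian eigenvalue bounds with the Weyl constant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
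We bound the sub-Laplacian eigenvalues of all metrics in a conformal class on an arbitrary compact regular sub-Riemannian manifold. The leading term of the bound is the one in Weyl's law, multiplied by an absolute constant. This improves a theorem of Hassannezhad and Kokarev. As the Hausdorff dimension $Q$ tends to infinity, the constant is at most $e+o(1)$. It has the optimal value $1+o(1)$ for distributions of bounded step, and is $1+O(\log Q/Q)$ for contact manifolds.
\end{abstract}

\maketitle

\section{Introduction and statements of main results}

\subsection{Motivation}
Let $(M,H,g_0)$ be a regular (that is, equiregular) sub-Riemannian manifold of Hausdorff dimension $Q\ge2$, and let $\Omega\subset M$ be a compact subdomain with smooth boundary. If $M$ is closed, we allow $\Omega=M$. For a metric $g$ conformal to $g_0$ we write $\cP_g$ for the Popp measure and
$$
0=\lambda_1(g)\le\lambda_2(g)\le\ldots
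$$
for the Neumann eigenvalues of the intrinsic sub-Laplacian, understood as the min-max values of the form $\int_\Omega\abs{\nabla u}_g^2\,d\cP_g$. Here $\nabla$ is the horizontal gradient. Extending the work of Korevaar~\cite{Kor}, Grigor'yan, Netrusov and Yau~\cite{GNY}, and their own papers~\cite{Ha,Ko}, Hassannezhad and Kokarev obtained the following bound.

\begin{theorem}[{\cite[Theorem~1.2]{HK}}]\label{t:HK}
There are constants $C_0(Q)$ and $C_1(Q)$ such that for all $g\in[g_0]$ and $k\ge1$
$$
\lambda_k(g)\cP_g(\Omega)^{2/Q}\le C_0(Q)\,\Min\cP(\Omega,[g_0])^{2/Q}+C_1(Q)\max_\Omega\hat\cP_x(\hat B_x)^{2/Q}k^{2/Q}.
$$
Here $\Min\cP$ is the conformal minimal volume, and $\hat\cP_x(\hat B_x)$ is the volume of the unit ball in the nilpotent approximation at $x$.
\end{theorem}

We compare this with Weyl's law. Let $\hat p_x$ be the heat kernel at time $1$ of the nilpotent approximation at $x$, taken with respect to its Popp measure, and put
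$$
w(x)=\hat p_x(0,0)/\Gamma(Q/2+1),\qquad d\cW_g=w\,d\cP_g.
$$
The function $w$ is smooth and positive~\cite{CHT1}. It is conformally invariant, because a rescaled Carnot group is isometric to the original one. We call $\cW_g$ the \emph{Weyl volume}. By~\cite{Me} and~\cite[Theorem~I]{CHT2}, on a closed manifold
\begin{equation}\label{weyl}
\lambda_k(g)\cW_g(M)^{2/Q}\sim k^{2/Q}\qquad\text{as }k\to+\infty.
\end{equation}
So the power of $k$ in Theorem~\ref{t:HK} is right, but the coefficient is not tied to the one in~\eqref{weyl}. It contains a maximum over the nilpotent approximations where~\eqref{weyl} contains an integral, and $C_1(Q)$ is derived from a covering number that is exponential in $Q$. We ask \emph{how much of the coefficient in Weyl's law survives in a bound that is uniform over a conformal class}.

\subsection{Main results}
Throughout the paper, $C$ without arguments or indices denotes positive absolute constants. They depend neither on the manifold nor on its dimension, and may change from line to line. Note that $Q^{C/Q}$ is bounded and equals $1+O(\log Q/Q)$.

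In Sect.~\ref{s:inv} we define a conformal invariant $\Min\cW(\Omega,[g_0])$ and show that it is always finite. It is modelled on $\Min\cP$, with a spectral condition in place of the volume growth condition.

\begin{theorem}\label{t:main}
Let $\Omega$ be a compact subdomain of a regular sub-Riemannian manifold $(M,H,g_0)$. Then for all $g\in[g_0]$ and $k\ge1$
$$
\lambda_k(g)\cW_g(\Omega)^{2/Q}\le 10\,\Min\cW(\Omega,[g_0])^{2/Q}+e\,Q^{C/Q}k^{2/Q}.
$$
\end{theorem}

Both coefficients are thus bounded by absolute constants. By~\eqref{weyl}, the second one cannot be smaller than $1$. The first term cannot be omitted, even for Riemannian manifolds~\cite{CD}. Theorem~\ref{t:main} is a special case of Theorem~\ref{t:gen} below, which also contains Theorem~\ref{t:HK}.

The next result removes the factor $e$ for two large classes of distributions.

\begin{theorem}\label{t:sharp}
In the setting of Theorem~\ref{t:main}, let $r$ be the step and $m$ the rank of $H$. There is a constant $C_*$, depending only on $\Omega$ and $[g_0]$, such that
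$$
\lambda_k(g)\cW_g(\Omega)^{2/Q}\le C_*+\kappa\,k^{2/Q}\qquad\text{for all }g\in[g_0],\ k\ge1,
$$
where for $\kappa$ one may take either of the following:
\begin{itemize}
\item[(a)] a number $\kappa(r,Q)$ such that $\kappa(r,Q)\to1$ as $Q\to\infty$, for each fixed $r$;
\item[(b)] the number $1+C\eps\log(2/\eps)$, where $\eps=(Q-m+1)/Q$.
\end{itemize}
\end{theorem}

For Riemannian manifolds $\eps=1/Q$. For corank $1$ distributions, and in particular for contact and strictly pseudoconvex CR manifolds, $\eps=3/Q$. In these cases $\kappa=1+O(\log Q/Q)$. The value $\kappa=1$ cannot hold in every dimension: on the $2$-sphere the best constant is $2$, see~\cite{KNPP}. On Carnot groups the additive term disappears.

\begin{cor}\label{c:carnot}
Let $\Omega$ be a compact subdomain of a Carnot group, and let $g$ be conformal to a left-invariant metric. Then $\lambda_k(g)\cW_g(\Omega)^{2/Q}\le\kappa\,k^{2/Q}$ for all $k\ge1$, where $\kappa$ is $eQ^{C/Q}$ or either of the constants in Theorem~\ref{t:sharp}.
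\end{cor}

For Euclidean spaces and Heisenberg groups this says that every conformal metric has at least $Q^{-C}\cW_g(\Omega)\lambda^{Q/2}$ eigenvalues below $\lambda$. For the Euclidean metric itself, Kr\"oger~\cite{Kr} proved this with the factor $2/(Q+2)$. His inequality was extended to homogeneous spaces by Strichartz~\cite{St}, and to metrics conformal to homogeneous ones in~\cite{EHIS}, where the estimates depend on the conformal factor. Explicit dimensional constants in the opposite problem, of lower bounds for the conformal Laplacian, appear in the recent paper~\cite{HPP}.

We have not been able to decide the following question. By Theorem~\ref{t:sharp}, a negative answer would require distributions of unbounded step with $Q-m$ comparable to $Q$.

\begin{quest}
Does Theorem~\ref{t:sharp} hold with $\kappa=\kappa(Q)\to1$ for all regular distributions?
\end{quest}

\subsection{Organisation of the paper}
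In place of disjointly supported test-functions we construct one map into the unit sphere of a Hilbert space, and apply Kr\"oger's averaging argument to it. Sect.~\ref{s:prem} collects the facts about such maps and about the heat kernel. In Sect.~\ref{s:inv} we define the invariants and reduce the theorems to two propositions.

The first proposition, proved in Sect.~\ref{s:glue}, reduces the problem to a bounded range of scales. It uses a greedy choice of balls, in the spirit of Cartan's lemma and of~\cite{CM}. The second, proved in Sect.~\ref{s:res}, treats one such range. Its main device is to multiply repeatedly by oscillating maps only that part of the map which is still too concentrated. This part is selected by a projection in the target space, so the selection costs no energy. The appendix contains a covering lemma for nilpotent groups.

Several ingredients of Sect.~\ref{s:res} have relatives elsewhere. The successive projections resemble Cuculescu's construction~\cite{Cu}. The averaging that produces the number $e$ is the one known from online bidding~\cite{CKNY}. Spectral projections with a position-dependent level, as in Sect.~\ref{ss:step}, are used as trial states in~\cite{LLS}.

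\section{Preliminaries and background material}\label{s:prem}

\subsection{Heat kernel and spectral function}
For privileged coordinates, their dilations $\delta_s$ and the ball-box theorem we refer to~\cite{Be}. Fix a compact neighbourhood $\Omega_1$ of $\Omega$ and a relatively compact smooth open domain containing $\Omega_1$. Let $\varphi_j$, $\alpha_j$ and $p_\tau$ be the orthonormal Dirichlet eigenfunctions, the eigenvalues and the heat kernel of this domain for $g_0$. If $M$ is closed, we use $M$ itself.

\begin{prop}[{\cite[Theorem~A]{CHT1}}]\label{p:heat}
In privileged coordinates centred at $x\in\Omega_1$,
$$
\tau^{Q/2}p_\tau(\delta_{\sqrt\tau}y,\delta_{\sqrt\tau}y')\longrightarrow\hat p_x(y,y')\qquad\text{as }\tau\to0,
$$
locally uniformly in $(y,y')$ together with all derivatives, and uniformly in $x$. The limit depends smoothly on $x$.
\end{prop}

\begin{cor}\label{c:spec}
There is a continuous non-negative quadratic form $\mathfrak q$ on $H$, of $g_0$-trace $Q/(Q+2)$, such that as $\Lambda\to\infty$
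$$
\Lambda^{-Q/2}\sum_{\alpha_j\le\Lambda}\varphi_j(x)^2\to w(x),\qquad
\Lambda^{-Q/2-1}\sum_{\alpha_j\le\Lambda}(X\varphi_j)^2\to w(x)\mathfrak q(X),
$$
uniformly in $x\in\Omega_1$ and in unit vectors $X\in H_x$.
\end{cor}

\begin{proof}
By Prop.~\ref{p:heat}, the sums $\tau^{Q/2}\sum e^{-\tau\alpha_j}\varphi_j^2$ and $\tau^{Q/2+1}\sum e^{-\tau\alpha_j}(X\varphi_j)^2$ converge uniformly to $\hat p_x(0,0)$ and $\hat X_y\hat X_{y'}\hat p_x(0,0)$. On the group, the heat kernel at time $\tau$ equals $\tau^{-Q/2}\hat p_x(0,0)$ along the whole diagonal. Applying the sub-Laplacian to this constant function and using the heat equation, we find that the second limit has trace $(Q/2)\hat p_x(0,0)$. Karamata's theorem now gives both statements. For uniformity, apply the continuity theorem for Laplace transforms along arbitrary sequences $\Lambda_i\to\infty$, $(x_i,X_i)\to(x,X)$.
\end{proof}

\subsection{Test-maps}
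Fix $h\in[g_0]$, and restrict its Carnot--Carath\'eodory distance $d$ from $M$ to $\Omega$. By $B(x,\rho)$ we mean an open ball in $(\Omega,d)$. A Lipschitz function $u$ satisfies $\abs{\nabla u}\le\operatorname{Lip}u$ almost everywhere and lies in the form domain of the Neumann problem, see~\cite{GN} and~\cite[Sect.~6.2]{HK}.

A \emph{test-map} is a Lipschitz map $F$ from $\Omega$ to a real separable Hilbert space. It is a \emph{unit map} if $\abs F\equiv1$. We write $\abs{\nabla F}^2$ for the sum of the squared gradients of its components. For a finite measure $\nu$, the operator $T_\nu(F)v=\int\langle F,v\rangle F\,d\nu$ is non-negative and has trace $\int\abs F^2d\nu$. Its norm
\begin{equation}\label{beta}
\beta_\nu(F)=\sup_{\abs v=1}\int\langle F,v\rangle^2d\nu=\sup_{\int u^2d\nu\le1}\Big|\int uF\,d\nu\Big|^2
\end{equation}
measures how concentrated $F$ is.

\begin{lemma}\label{l:maps}
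Let $F,G,F_a$ be test-maps and $\eta_a,\vartheta_a$ Lipschitz functions.
\begin{itemize}
\item[(a)] $\beta_\nu(F)$ is monotone and subadditive in $\nu$, and $\beta_\nu(F\oplus G)\le\beta_\nu(F)+\beta_\nu(G)$.
\item[(b)] If $\sum\eta_a^2\le1$, then $\beta_\nu(\bigoplus\eta_aF_a)\le\sup_a\beta_{\nu|\{\eta_a\ne0\}}(F_a)$. In particular, $\beta_\nu(G\otimes F)\le\beta_\nu(F)\sup\abs G^2$.
\item[(c)] If $A$ is a linear contraction, then $\int\abs{AF}^2d\nu\le\beta_\nu(F)\rank A$.
\item[(d)] If $F$ is a unit map, then $\abs{\nabla(G\otimes F)}^2=\abs{\nabla G}^2+\abs G^2\abs{\nabla F}^2$.
\item[(e)] Let $a$ range over a finite interval of integers, and let the first $\vartheta_a$ be identically $\pi/2$. Then the functions $\eta_a=\sin\vartheta_a\prod_{a'>a}\cos\vartheta_{a'}$ satisfy $\sum\eta_a^2=1$ and $\sum\abs{\nabla\eta_a}^2\le\sum\abs{\nabla\vartheta_a}^2$.
\end{itemize}
\end{lemma}

\begin{proof}
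Part (a) follows from~\eqref{beta}. For (b), apply the second formula in~\eqref{beta} to the functions $u\eta_a$ and sum over $a$. The integral in (c) is the trace of $AT_\nu(F)A^*$. In (d) the cross term vanishes because $\langle F,\nabla F\rangle=0$. For (e), start with the constant $1$ and, for decreasing $a$, split the remaining component $\eta$ into $\eta\sin\vartheta_a$ and $\eta\cos\vartheta_a$. By (d), each splitting adds $\eta^2\abs{\nabla\vartheta_a}^2$ to the squared gradient.
\end{proof}

\begin{lemma}\label{l:loc}
Suppose that every ball of radius at most $\rho$ is covered by $N$ balls of half its radius. Then there is a $(6N/\rho)$-Lipschitz unit map $\phi_\rho$ with $\abs{\nabla\phi_\rho}\le6N/\rho$, each of whose components is non-negative and vanishes outside a ball of radius $\rho/2$. In particular, $\beta_\nu(\phi_\rho)\le\sup_x\nu(B(x,\rho/2))$ for every $\nu$.
\end{lemma}

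\begin{proof}
Take a maximal $\rho/4$-separated set $\{x_i\}$, and let $u$ have the components $(1-2d(\cdot,x_i)/\rho)_+$. Then $\abs u\ge1/2$, and at each point at most $N^2$ components are non-zero. Hence $2\sqrt2N/\rho$ bounds both $\abs{\nabla u}$ and the Lipschitz constant of $u$. Put $\phi_\rho=u/\abs u$. The last claim follows from Lemma~\ref{l:maps}(b).
\end{proof}

\subsection{Balls in free nilpotent groups}
The next lemma is needed only for Theorem~\ref{t:sharp}(a), and is proved in Appendix~\ref{app}. Its point is that the bound does not depend on $m$.

\begin{lemma}\label{l:free}
Let $\mathbb F$ be the free nilpotent Lie group of step $r$ generated by the Euclidean space $\mathbb R^m$, and let $\tilde g$ be another scalar product on $\mathbb R^m$, of trace at most $1$. For every $\delta>0$, the unit Carnot--Carath\'eodory ball of $\mathbb F$ is covered by $C(r,\delta)$ balls of radius $\delta$ in the left-invariant Carnot--Carath\'eodory metric defined by $\tilde g$.
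\end{lemma}

\section{Conformal invariants and eigenvalue bounds}\label{s:inv}

\subsection{Admissible metrics}
Fix an integer $N\ge8^Q$ and a smooth positive function $\omega$. For $h\in[g_0]$ let $\cV_h$ be the measure $\omega\cP_h$.

\begin{defn}\label{d:adm}
A metric $h\in[g_0]$ is \emph{$(N,\omega)$-admissible} if
\begin{itemize}
\item[(i)] every ball in $\Omega$ of radius at most $1$ is covered by $N$ balls of half its radius;
\item[(ii)] for every $\lambda\ge1$ there is a $\sqrt\lambda$-Lipschitz unit map $\psi_\lambda$ on $\Omega$ with $\abs{\nabla\psi_\lambda}^2\le\lambda$ and $\beta_{\cV_h}(\psi_\lambda)\le\lambda^{-Q/2}$;
\item[(iii)] $\abs{\nabla\log\omega}\le2$ on $\Omega$.
\end{itemize}
We denote by $\Min\cV(\Omega,[g_0])$ the infimum of $\cV_h(\Omega)$ over such metrics. For $N=8^Q$ and $\omega=w$ we denote it by $\Min\cW(\Omega,[g_0])$.
\end{defn}

Condition (ii) isolates the property of plane waves that is used in~\cite{Kr}.

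\begin{lemma}\label{l:finite}
All sufficiently large constant multiples of $g_0$ are $(8^Q,w)$-admissible. In particular, $\Min\cW(\Omega,[g_0])$ is finite.
\end{lemma}

\begin{proof}
Condition (iii) is clear. By scaling, it suffices to check for $g_0$ that (i) holds for small radii and (ii) holds for large $\lambda$.

The ball in $M$ with centre $x$ and small radius $\rho$ has volume $(1+o(1))\hat\cP_x(\hat B_x)\rho^Q$, uniformly in $x\in\Omega$, and the coefficient is continuous; see~\cite{ABB} and~\cite[Sect.~2.3]{HK}. Hence a $\rho/2$-separated subset of $B(x,\rho)$ has at most $2\cdot5^Q\le8^Q$ points. This gives (i).

Let $\Lambda=\lambda(Q+2)/(Q+1)$, let $E=(\varphi_j)_{\alpha_j\le\Lambda}$, and put $\psi_\lambda=E/\abs E$. By Corollary~\ref{c:spec}, on $\Omega_1$
\begin{equation}\label{direc}
\lambda^{-1}\abs{X\psi_\lambda}^2\le\frac{\abs{XE}^2}{\lambda\abs E^2}\le\frac{Q+2}{Q+1}\,\mathfrak q(X)+o(1)\abs X^2.
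\end{equation}
The limiting form has trace $Q/(Q+1)<1$. So for large $\lambda$ we have $\abs{\nabla\psi_\lambda}^2\le\lambda$ on $\Omega_1$. The Lipschitz bound on $\Omega$ follows, since it is trivial at distances greater than $2/\sqrt\lambda$. Finally, the $\varphi_j$ are orthonormal, so for unit vectors $v$ and large $\lambda$
\begin{equation}\label{bessel}
\int_{\Omega_1}\langle\psi_\lambda,v\rangle^2d\cW_{g_0}\le\max_{\Omega_1}\frac w{\abs E^2}=(1+o(1))\Lambda^{-Q/2}\le\lambda^{-Q/2}.
\end{equation}
This gives (ii).
\end{proof}

\subsection{Eigenvalue bounds}
Theorem~\ref{t:main} is the case $N=8^Q$, $\omega=w$ of the following statement.

\begin{theorem}\label{t:gen}
For all $N$ and $\omega$ as above, all $g\in[g_0]$ and all $k\ge1$,
$$
\lambda_k(g)\cV_g(\Omega)^{2/Q}\le10\,\Min\cV(\Omega,[g_0])^{2/Q}+e(\log N)^{C/Q}k^{2/Q}.
$$
\end{theorem}

\begin{ex}[Recovering Theorem~\ref{t:HK}]
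The invariant $\Min\cP$ is the infimum of $\cP_h(\Omega)$ over complete metrics $h\in[g_0]$ whose balls in $M$ of radius $\rho\le1$ are covered by $N_0$ balls of radius $\rho/2$ and have volume at most $\alpha\hat\cP_x(\hat B_x)\rho^Q$. Here $N_0$ and $\alpha$ depend only on $Q$. Such a metric satisfies (i) with $N=\max(N_0^2,8^Q)$. Let $\omega$ be the constant given by $\omega^{-1}=\alpha(3N)^Q\max_\Omega\hat\cP_x(\hat B_x)$. The maps $\phi_\rho$ for $h$, with $\rho=\lambda^{-1/2}$, show that $(6N)^2h$ is $(N,\omega)$-admissible. Hence $\Min\cV\le\omega(6N)^Q\Min\cP$, and Theorem~\ref{t:gen} yields Theorem~\ref{t:HK}.
\end{ex}

From now on $L=12\log N$, so that $L\ge Q$. We write $\norm\cdot$ for the norm in the Lebesgue space of exponent $Q/2$ on $(\Omega,\cV_h)$.

\begin{defn}
An admissible metric $h$ is \emph{$\kappa$-resolving}, where $\kappa\ge1$, if the following holds. For all $t\ge1$ and $\theta>0$, every finite measure $\nu$ on $\Omega$, and every unit map $\phi$ with $\abs{\nabla\phi}^2\le e^Lt$, there is a unit map $F$ such that
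\begin{equation}\label{res}
\beta_\nu(F)\le\theta+2\beta_\nu(\phi),\qquad\norm{(\abs{\nabla F}^2-4t)_+}\le\kappa\,(\nu(\Omega)/\theta)^{2/Q}.
\end{equation}
\end{defn}

\begin{prop}\label{p:glue}
Let $h$ be $(N,\omega)$-admissible and $\kappa$-resolving. Let $\Omega'\subset\Omega$ be a finite disjoint union of compact subdomains, and let $g$ be conformal to $g_0$ on $\Omega'$. Then
$$
\lambda_k(\Omega',g)\cV_g(\Omega')^{2/Q}\le10\,\cV_h(\Omega)^{2/Q}+\kappa\,Q^{C/Q}k^{2/Q}.
$$
\end{prop}

\begin{prop}\label{p:res}
\begin{itemize}
\item[(1)] Every $(N,\omega)$-admissible metric is $eL^{C/Q}$-resolving.
\item[(2)] Let $N=8^Q$, $\omega=w$ and $0<\delta\le1/5$. All sufficiently large constant multiples of $g_0$ are $\kappa$-resolving with $\kappa=(1+C\delta)(C(r,\delta)Q^2)^{2/Q}$.
\item[(3)] Let $N=8^Q$, $\omega=w$ and $\eps=(Q-m+1)/Q\le1/4$. All sufficiently large constant multiples of $g_0$ are $\kappa$-resolving with $\kappa=(C/\eps^2)^\eps Q^{C/Q}$.
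\end{itemize}
\end{prop}

\begin{proof}[Proof of Theorems~\ref{t:gen} and~\ref{t:sharp}]
We apply Prop.~\ref{p:glue} with $\Omega'=\Omega$. Theorem~\ref{t:gen} follows from part (1) by taking the infimum over $h$. Theorem~\ref{t:sharp}(a) follows from part (2), with $\delta=\delta(r,Q)$ tending to $0$ so slowly that $C(r,\delta)^{1/Q}\to1$. If $\eps\le1/4$, then Theorem~\ref{t:sharp}(b) follows from part (3), because $\eps\ge1/Q$ implies $Q^{-1}\log Q\le\eps\log(1/\eps)$. If $1/4<\eps\le1$, it follows from Theorem~\ref{t:main} and Lemma~\ref{l:finite}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:carnot}]
Dilations and left translations are conformal. Use them to place $j$ disjoint copies of $(\Omega,g)$ inside $\Omega$, and let $\Omega'$ be their union. Then $\lambda_{jk}(\Omega')=\lambda_k(g)$, and the preceding proof applied to $\Omega'$ gives
$$
\lambda_k(g)(j\,\cW_g(\Omega))^{2/Q}\le C_*+\kappa\,(jk)^{2/Q}
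$$
with $C_*$ independent of $j$. Let $j\to\infty$.
\end{proof}

\section{Proof of Proposition~\ref{p:glue}}\label{s:glue}

Let $\mu$ be the restriction of $\cV_g$ to $\Omega'$, and put $J=4Qk$ and $\theta=\mu(\Omega)/J$. Balls and gradients refer to $h$ unless marked otherwise. We shall construct a unit map $F$ with
\begin{equation}\label{goal}
\beta_\mu(F)\le4\theta,\qquad\norm{\,\abs{\nabla F}^2}\le4\cV_h(\Omega)^{2/Q}+(\kappa+C/Q)J^{2/Q}.
\end{equation}

\subsection{Decomposition of the measure}
If $\rho\le1$ and $\lambda=\rho^{-2}$, then $\langle\psi_\lambda,\psi_\lambda(x)\rangle\ge1/2$ on $B(x,\rho)$. So condition (ii) implies
\begin{equation}\label{vol}
\cV_h(B(x,\rho))\le4\rho^Q.
\end{equation}

Put $D=N^2$ and $\rho_a=D^{-a}$. Choose $b\ge2$ such that all balls of radius $\rho_{b+1}$ have $\mu$-measure at most $\theta$, and set $Z_{b+1}=\varnothing$. For $a=b,\ldots,0$ we define $Z_a$ as follows. Starting from $Z_{a+1}$, add balls of radius $\rho_a$ one at a time, each increasing the $\mu$-measure by more than $\theta$, for as long as this is possible. Let $Y_a$ be the set of their centres. Then
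\begin{equation}\label{greedy}
\sum_a\#Y_a\le J,\qquad\mu(B(x,\rho_a)\setminus Z_a)\le\theta\quad\text{for }x\in\Omega,\ 0\le a\le b+1.
\end{equation}

For $2\le a\le b$ let $d_a=\dist(\cdot,Y_a)$. Let $\vartheta_a$ equal $\pi/2$ where $d_a\le\rho_a$, vanish where $d_a\ge\rho_{a-1}$, and be affine in $\log d_a$ in between. Put $\vartheta_1=\pi/2$, and let $\eta_1,\ldots,\eta_b$ be given by Lemma~\ref{l:maps}(e). Then $\eta_a$ vanishes on $Z_{a+1}$. For $a\ge2$ it also vanishes where $d_a\ge\rho_{a-1}$.

Let $s_a=1/d_a$ on $\{\rho_a<d_a<\rho_{a-1}\}$ and $s_a=0$ elsewhere. Then $\abs{\nabla\vartheta_a}\le\pi s_a/(2\log D)$. The non-zero values of $s_a$ lie in $(D^{a-1},D^a)$, so $\sum s_a^2\le3\max s_a^2$. By~\eqref{vol}, $\int s_a^Q\,d\cV_h\le(4+4Q\log D)\#Y_a$. Since $\log D\ge Q\ge2$, we obtain
\begin{equation}\label{cut}
\Big\|\sum\abs{\nabla\eta_a}^2\Big\|\le\frac C{(\log D)^2}\,(8QJ\log D)^{2/Q}\le\frac CQ\,J^{2/Q}.
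\end{equation}

\subsection{Construction of the map}
Put $t_1=1$ and $\nu_1=\mu|(\Omega\setminus Z_2)$. For $a\ge2$ put $t_a=(6N/\rho_{a-2})^2$ and $\nu_a=\mu|(Z_{a-2}\setminus Z_{a+1})$. Then $\sum\nu_a(\Omega)\le4\mu(\Omega)$.

Since $e^L=D^6$, the map $\phi_{\rho_{a+1}}$ of Lemma~\ref{l:loc} has squared gradient at most $e^Lt_a$, and $\beta_{\nu_a}(\phi_{\rho_{a+1}})\le\theta$ by~\eqref{greedy}. So~\eqref{res} gives unit maps $F_a'$ and functions $W_a\ge0$ with
$$
\beta_{\nu_a}(F_a')\le3\theta,\qquad\abs{\nabla F_a'}^2\le4t_a+W_a,\qquad\int W_a^{Q/2}d\cV_h\le\kappa^{Q/2}\nu_a(\Omega)/\theta.
$$
Let $F_1=F_1'$, let $F_a=F_a'\otimes\phi_{\rho_{a-2}}$ for $a\ge2$, and put $F=\bigoplus\eta_aF_a$. By~\eqref{greedy}, $\beta_{\mu|(\Omega\setminus Z_{a-2})}(\phi_{\rho_{a-2}})\le\theta$. Parts (a) and (b) of Lemma~\ref{l:maps} give $\beta_{\mu|(\Omega\setminus Z_{a+1})}(F_a)\le4\theta$ for every $a$, and then $\beta_\mu(F)\le4\theta$.

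By Lemma~\ref{l:maps}(d),
$$
\abs{\nabla F}^2\le4+\sum\abs{\nabla\eta_a}^2+5\sum_{a\ge2}\eta_a^2t_a+\sum\eta_a^2W_a.
$$
Jensen's inequality and~\eqref{vol} give
$$
\int\Big(\sum_{a\ge2}\eta_a^2t_a\Big)^{Q/2}d\cV_h\le\sum_{a\ge2}4t_a^{Q/2}\rho_{a-1}^Q\#Y_a\le4(6/N)^QJ.
$$
Similarly, $\int(\sum\eta_a^2W_a)^{Q/2}d\cV_h\le4\kappa^{Q/2}J$. Together with~\eqref{cut}, this proves~\eqref{goal} with $4^{2/Q}\kappa$ in place of $\kappa$. The extra factor is absorbed by $Q^{C/Q}$ in the proposition, so we rename $4^{2/Q}\kappa$ as $\kappa$.

\subsection{The eigenvalue estimate}
We argue as in~\cite{Kr}. The spectral subspace of $(\Omega',g)$ for $[0,\lambda_k)$ has an orthonormal basis $\{u_i\}$ with fewer than $k$ elements. By~\eqref{beta}, applied to $u_i/\sqrt\omega$, the map $\Phi=\sqrt\omega F$ satisfies $\abs{\int_{\Omega'}u_i\Phi\,d\cP_g}^2\le4\theta$. Apply the spectral theorem to each component of $\Phi$ and sum. This gives
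$$
\int_{\Omega'}\abs{\nabla\Phi}_g^2\,d\cP_g\ge\lambda_k\big(\mu(\Omega)-4k\theta\big)=(1-1/Q)\lambda_k\,\mu(\Omega).
$$
The left-hand side equals $\int(\abs{\nabla F}_g^2+\frac14\abs{\nabla\log\omega}_g^2)\,d\mu$. If $g=fh$, then $\cP_g=f^{Q/2}\cP_h$ and squared gradients are divided by $f$. So, by H\"older's inequality and (iii), the left-hand side is at most $\mu(\Omega)^{1-2/Q}\norm{\,\abs{\nabla F}^2+1}$. Hence
$$
\lambda_k\,\mu(\Omega)^{2/Q}\le\frac Q{Q-1}\Big(5\cV_h(\Omega)^{2/Q}+(\kappa+C/Q)(4Qk)^{2/Q}\Big),
$$
and the proposition follows.\qed

\section{Proof of Proposition~\ref{p:res}}\label{s:res}

Throughout this section $t,\theta,\nu,\phi$ are as in the definition of a resolving metric.

\subsection{Successive projections}

\begin{lemma}\label{l:ladder}
Let $\zeta_0,\ldots,\zeta_n$ and $\zeta_{n+1}=\phi$ be unit maps, and let $\Psi_j=\zeta_0\otimes\cdots\otimes\zeta_j$. There are a unit map $F$ and contractions $A_j$ of rank at most $R=(n+1)\nu(\Omega)/\theta$ such that
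$$
\beta_\nu(F)\le\theta+\beta_\nu(\phi),\qquad\abs{\nabla F}^2=\abs{\nabla\zeta_0}^2+\sum_{j=0}^n\abs{A_j\Psi_j}^2\abs{\nabla\zeta_{j+1}}^2.
$$
\end{lemma}

\begin{proof}
Start with $G_{-1}=1$. For $j=0,\ldots,n$, let $P_j$ be the spectral projection of $T_\nu(G_{j-1}\otimes\zeta_j)$ for the eigenvalues greater than $\theta/(n+1)$, and put
$$
G_j=P_j(G_{j-1}\otimes\zeta_j),\qquad E_j=(1-P_j)(G_{j-1}\otimes\zeta_j).
$$
The operator has trace at most $\nu(\Omega)$, so $\rank P_j\le R$. By induction $G_j=A_j\Psi_j$ with $A_j=P_j(A_{j-1}\otimes1)$. Let
$$
F=E_0\oplus\cdots\oplus E_n\oplus(G_n\otimes\phi).
$$
This is a unit map, and the bound on $\beta_\nu(F)$ holds because $\beta_\nu(E_j)\le\theta/(n+1)$. As $P_j$ does not depend on the point of $\Omega$, Lemma~\ref{l:maps}(d) gives
$$
\abs{\nabla E_j}^2+\abs{\nabla G_j}^2=\abs{\nabla G_{j-1}}^2+\abs{G_{j-1}}^2\abs{\nabla\zeta_j}^2.
$$
Sum over $j$ and apply (d) once more to $G_n\otimes\phi$.
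\end{proof}

\begin{lemma}\label{l:trunc}
Let $0\le W\le e^{3L}t$ and $\kappa\ge1$. If $\int(W-\kappa s)_+\,d\cV_h\le Bs^{1-Q/2}$ for all $s>0$, then $\int(W-t)_+^{Q/2}d\cV_h\le L^3\kappa^{Q/2}B$.
\end{lemma}

\begin{proof}
With $p=Q/2$ we have
$$
(W-t)_+^p\le(W^p-t^p)_+=pt^{p-1}(W-t)_++p(p-1)\int_t^{e^{3L}t}y^{p-2}(W-y)_+\,dy.
$$
The integral of the right-hand side is at most $(p+3Lp(p-1))\kappa^{p-1}B$.
\end{proof}

\subsection{Arbitrary distributions: proof of part (1)}
Let $n=\lceil L\rceil$. For each $u=1,\ldots,Q$ put $c_0=t$, and $c_j=te^{j-1+u/Q}$ for $1\le j\le n+1$. Then $c_{j+1}\le ec_j$ and $c_{n+1}\ge e^Lt$. Lemma~\ref{l:ladder} with $\zeta_j=\psi_{c_j}$ gives a map $F_u$ such that
$$
\abs{\nabla F_u}^2\le t+W_u,\qquad W_u=\sum_{j=0}^nc_{j+1}\abs{A_j\Psi_j}^2\le e^{3L}t.
$$
By parts (b) and (c) of Lemma~\ref{l:maps}, $\int\abs{A_j\Psi_j}^2d\cV_h\le Rc_j^{-Q/2}$.

Let $F=\bigoplus_uQ^{-1/2}F_u$ and $W=Q^{-1}\sum_uW_u$. Then $\beta_\nu(F)\le\theta+\beta_\nu(\phi)$ and $\abs{\nabla F}^2\le t+W$. Fix $s>0$. For the pairs $(u,j)$ with $c_j<s$, the numbers $c_{j+1}$ are smaller than $es$ and are distinct terms of a geometric progression with ratio $e^{1/Q}$. These pairs therefore contribute at most
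$$
\frac{es}{Q(1-e^{-1/Q})}\le e^{1+1/Q}s
$$
to $W$. The contribution of the other pairs has integral at most $e(n+1)Rs^{1-Q/2}$. Lemma~\ref{l:trunc} gives
$$
\int(W-t)_+^{Q/2}d\cV_h\le CL^5e^{Q/2}\nu(\Omega)/\theta,
$$
which proves~\eqref{res} with $\kappa=eL^{C/Q}$.\qed

\medskip
In the two remaining parts $L\le CQ$. We shall use finite covers of $\Omega$ by small open sets $U_\alpha\subset\Omega_1$, chosen with multiplicity at most $\dim M+1\le Q+1$. With such a cover we fix smooth functions $\eta_\alpha$, compactly supported in $U_\alpha$, with $\sum\eta_\alpha^2=1$ on $\Omega$. We put $K_\alpha=\Omega\cap\operatorname{supp}\eta_\alpha$.

\subsection{Bounded step: proof of part (2)}\label{ss:step}
Let $\psi_\lambda$ be the maps from the proof of Lemma~\ref{l:finite}. The next lemma gives the room needed for cut-off functions that vary slowly compared with $\psi_\lambda$.

\begin{lemma}\label{l:nbhd}
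For all sufficiently large $\lambda$ and every orthogonal projection $A$, the $(\delta\sqrt\lambda)^{-1}$-neighbourhood $S^*$ in $(\Omega,d_{g_0})$ of the set $S=\{x\in\Omega:\abs{A\psi_\lambda(x)}\ge3\delta\}$ satisfies
$$
\cW_{g_0}(S^*)\le C(r,\delta)\,Q\,\lambda^{-Q/2}\rank A.
$$
\end{lemma}

\begin{proof}
By~\eqref{direc} we can choose the cover so that each $U_\alpha$ carries an orthonormal frame $X_1,\ldots,X_m$ and a scalar product $\tilde g$, with constant coefficients in this frame and trace at most $1$, such that $\abs{X\psi_\lambda}^2\le\lambda\tilde g(X,X)$ for large $\lambda$.

Fix $\alpha$. A control $v:[0,1]\to\mathbb R^m$ determines a horizontal path in $\mathbb F$ starting at the identity. It also determines the flow of $\lambda^{-1/2}\sum v^jX_j$, which is defined near $K_\alpha$ for large $\lambda$. By Lemma~\ref{l:free} and scaling, the ball of radius $1/\delta$ in $\mathbb F$ is covered by $C(r,\delta)$ $\tilde g$-balls of radius $\delta$. Choose controls $v_i$ leading to their centres, and let $\Phi_i$ be the time-one maps of the corresponding flows.

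Let $y\in S^*\cap K_\alpha$. Some control $v$ of length less than $1/\delta$ moves $y$ to a point $x\in S$. In $\mathbb F$ it has the same endpoint as the concatenation $v'$ of some $v_i$ with a control of $\tilde g$-length less than $\delta$. Let $x'$ be the point to which $v'$ moves $y$. Then $\abs{\psi_\lambda(x')-\psi_\lambda(\Phi_iy)}\le\delta$.

The controls $v$ and $v'$ have the same iterated integrals up to order $r$, and their lengths are bounded independently of $\lambda$, $A$ and $y$. By Taylor's formula, $x-x'=O(\lambda^{-(r+1)/2})$ in coordinates. The ball-box theorem gives $d(x,x')=O(\abs{x-x'}^{1/r})=o(\lambda^{-1/2})$. So for large $\lambda$ we have $\abs{\psi_\lambda(x)-\psi_\lambda(\Phi_iy)}\le2\delta$, and hence $\abs{A\psi_\lambda(\Phi_iy)}\ge\delta$.

The maps $\Phi_i$ tend smoothly to the identity as $\lambda\to\infty$. Therefore
$$
\cW_{g_0}(S^*\cap K_\alpha)\le C(r,\delta)\int_{U_\alpha}\abs{A\psi_\lambda}^2d\cW_{g_0}.
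$$
Sum over $\alpha$ and use~\eqref{bessel}.
\end{proof}

For a large multiple $h$ of $g_0$, the lemma holds for all $\lambda\ge1$. Let $n=\lceil2L/\delta\rceil$ and $\Lambda_j=t(1+\delta)^j$, so that $\Lambda_n\ge e^Lt$. For $0\le j\le n$ put $\zeta_j=\psi_{\Lambda_j}$, and let $A_j$ be the spectral projection of $T_\nu(\zeta_j)$ for the eigenvalues greater than $\theta/2$. Its rank is at most $2\nu(\Omega)/\theta$. Let $S_j\subset S_j^*$ be the corresponding sets of Lemma~\ref{l:nbhd}, and put
$$
\Lambda^*=\max_j\Lambda_j1_{S_j^*}.
$$
The lemma gives $\int(\Lambda^*)^{Q/2}d\cV_h\le C(r,\delta)Q^2\nu(\Omega)/\theta$.

Set $\zeta_{n+1}=\phi$ and $A_{n+1}=0$. Apply Lemma~\ref{l:maps}(e) to
$$
\vartheta_0=\frac\pi2,\qquad\vartheta_{j+1}=\frac\pi2\big(1-\delta\sqrt{\Lambda_j}\dist(\cdot,S_j)\big)_+\quad(0\le j\le n),
$$
and call the resulting functions $\eta_0,\ldots,\eta_{n+1}$. Then $\eta_j$ vanishes on $S_j$, and $\eta_{j+1}$ vanishes outside $S_j^*$. Summing a geometric series, we get $\sum\abs{\nabla\eta_j}^2\le4\delta\Lambda^*$. So the unit map $\bigoplus\eta_j\zeta_j$ has squared gradient at most $t+(1+5\delta)\Lambda^*$. It is the orthogonal sum of
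$$
E=\bigoplus\eta_j(1-A_j)\zeta_j\qquad\text{and}\qquad G=\bigoplus\eta_jA_j\zeta_j,
$$
where $\beta_\nu(E)\le\theta/2+\beta_\nu(\phi)$ and $\abs G\le3\delta$.

Let $F'$ be the map given by part (1), and put $F=E\oplus(G\otimes F')$. Since $9\delta^2\le1/2$, we obtain $\beta_\nu(F)\le\theta+2\beta_\nu(\phi)$ and
$$
(\abs{\nabla F}^2-4t)_+\le(1+5\delta)\Lambda^*+9\delta^2(\abs{\nabla F'}^2-4t)_+.
$$
As $eL^{C/Q}$ is bounded by an absolute constant, this proves~\eqref{res} with the stated $\kappa$.\qed

\subsection{Large rank: proof of part (3)}
Put $q=Q-m$. Since $\eps\le1/4$, we have $m\ge3Q/4+1\ge4$. We shall apply Lemma~\ref{l:ladder} with many small steps. Most of the energy goes into horizontal plane waves, and a fraction of order $\eps$ goes into the remaining directions.

\smallskip
\emph{Step 1: two families of unit maps.} We first work with $g_0$. Choose the cover so that for each $\alpha$ there is a smooth map $f:M\to\mathbb R^m$ whose differential, restricted to $H$ over $U_\alpha$, has norm at most $1$ and determinant at least $3/4$ in absolute value. Fix $\alpha$ and write $K=K_\alpha$. Let $\cV$ be the Weyl volume restricted to $K$, and let $\cV=\int\cV^z\,dz$ be its disintegration along the fibres of the submersion $f$.

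Let $\sigma_c$ be the centred Gaussian measure on $\mathbb R^m$ with covariance $(c/m)I$. Let $\gamma_c(x)$ be the function $\xi\mapsto e^{i\xi\cdot f(x)}$ in $L^2(\sigma_c;\mathbb C)$, regarded as a real Hilbert space. This is a unit map with $\abs{\nabla\gamma_c}^2\le c$ on $K$, and
$$
\langle\gamma_c(x),\gamma_c(y)\rangle=\exp\big(-c\abs{f(x)-f(y)}^2/(2m)\big).
$$
Hence $\gamma_c\otimes\gamma_{c'}$ equals $\gamma_{c+c'}$ up to a linear isometry between the spans of their values.

For small $\tau$ let
$$
\chi_\tau(x)=p_\tau(x,x)^{-1/2}p_{\tau/2}(x,\cdot)\otimes\phi_{12N\sqrt\tau}(x).
$$
This is also a unit map. We claim that for small $\tau$ and all $z$
\begin{equation}\label{chi}
\abs{\nabla\chi_\tau}^2\le\frac Q\tau,\qquad\beta_{\cV^z}(\chi_\tau)\le\frac{2(4\pi)^{-m/2}\tau^{q/2}}{\Gamma(Q/2+1)}.
\end{equation}
By the proof of Corollary~\ref{c:spec}, the first factor of $\chi_\tau$ has squared gradient at most $(1+o(1))Q/(2\tau)$. The second has squared gradient at most $1/(4\tau)$. This gives the first bound.

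The kernel $\langle\chi_\tau(x),\chi_\tau(y)\rangle$ is non-negative, vanishes if $d(x,y)\ge12N\sqrt\tau$, and is at most $p_\tau(x,y)(p_\tau(x,x)p_\tau(y,y))^{-1/2}$. By Schur's test, it suffices to bound its integral in $y$ with respect to $\cV^{f(x)}$, for $x\in K$. Pull everything back by $\delta_{\sqrt\tau}$ in privileged coordinates at $x$. The support of the kernel stays in a fixed compact set. On this set, uniformly in $x$:
\begin{itemize}
\item[-] the upper bound for the kernel tends to $\hat p_x(0,\cdot)/\hat p_x(0,0)$;
\item[-] the density $\tau^{-Q/2}\cW_{g_0}$ tends to $w(x)\hat\cP_x$;
\item[-] the map $\tau^{-1/2}(f-f(x))$ tends smoothly to the homomorphism $\hat f$ onto $\mathbb R^m$ with horizontal differential $df|H_x$.
\end{itemize}
Thus $\tau^{-q/2}$ times the integral is at most $o(1)$ plus $\Gamma(Q/2+1)^{-1}$ times the density at $0$ of the measure $\hat f_*(\hat p_x(0,\cdot)\hat\cP_x)$. The heat kernel of a Carnot group projects to the Euclidean heat kernel on the first layer. So this density is $(4\pi)^{-m/2}\abs{\det(df|H_x)}^{-1}$, and~\eqref{chi} follows.

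Now replace $g_0$ by $h=\Theta^2g_0$, $f$ by $\Theta f$ and $\tau$ by $\Theta^2\tau$. The properties above are invariant under this scaling. For large $\Theta$, the bounds~\eqref{chi} hold for all $\tau\le Q^2$ and all $\alpha$, and $\sum\abs{\nabla\eta_\alpha}^2\le1$.

\smallskip
\emph{Step 2: the sequence of maps.} Let $\Lambda_j=t(1+1/Q)^j$ for $j\ge0$, and $\Lambda_{-1}=0$. Let $n$ be the least index with $\Lambda_n\ge Qe^Lt$, so that $n\le CQ^2$. For $0\le j\le n$ let $\zeta_j$ be $\gamma_{\Lambda_j-\Lambda_{j-1}}$, tensored with $\chi_{Q/(\eps\Lambda_j)}$ when $Q$ divides $j$. Let $\zeta_{n+1}=\phi$. On $K$,
$$
\abs{\nabla\zeta_j}^2\le c_j:=\Lambda_j-\Lambda_{j-1}+\eps\Lambda_j1_{Q\mid j}\qquad(0\le j\le n+1).
$$
For every non-increasing function $u\ge0$ we have
\begin{equation}\label{sum}
\sum_{j=0}^nc_{j+1}u(\Lambda_j)\le(1+5\eps)\int_0^\infty u(\Lambda)\,d\Lambda.
\end{equation}
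To see this, compare the terms $(\Lambda_j/Q)u(\Lambda_j)$ with the integrals over the disjoint intervals $(Q\Lambda_j/(Q+1),\Lambda_j)$. Compare the remaining terms with the integrals over $(\Lambda_j/2,\Lambda_j)$; these intervals are disjoint for the indices with $Q\mid j+1$.

Lemma~\ref{l:ladder}, applied to $\nu|K$, gives a unit map $F_\alpha$ such that on $K$
$$
\abs{\nabla F_\alpha}^2\le2t+W_\alpha,\qquad W_\alpha=\sum_{j=0}^nc_{j+1}\abs{A_j\Psi_j}^2\le e^{3L}t,
$$
where $\rank A_j\le R=(n+1)\nu(K)/\theta$.

\smallskip
\emph{Step 3: the estimate of $W_\alpha$.} Fix $s>0$ and let $P(\Lambda)=\sigma_\Lambda\{\abs\xi^2\le s\}$. This function is decreasing, and
\begin{equation}\label{occ}
\int_0^\infty P(\Lambda)\,d\Lambda=s\int\abs\xi^{-2}d\sigma_1=\frac{ms}{m-2}\le(1+C\eps)s.
\end{equation}
By~\eqref{sum}, the indices with $\Lambda_j<\eps s$ contribute at most $C\eps s$ to $W_\alpha$.

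Suppose that $\Lambda_j\ge\eps s$. Up to an isometry, $\Psi_j$ is the tensor product of $\gamma_{\Lambda_j}$, a map $\chi_\tau$ with $\tau\le eQ/(\eps^2s)$, and another unit map. Transport $A_j$ by this isometry and extend it by zero. Write $\Psi_j=\Psi_j'+\Psi_j''$ by restricting $\xi$ to $\{\abs\xi^2\le s\}$ and to its complement. Then $\abs{\Psi_j'}^2=P(\Lambda_j)$, so
\begin{equation}\label{split}
\abs{A_j\Psi_j}^2\le(1+\eps)P(\Lambda_j)+(2/\eps)\abs{A_j\Psi_j''}^2.
\end{equation}
On the complement, the density of $\sigma_{\Lambda_j}$ is at most its mean over the ball, which is $P(\Lambda_j)\Gamma(m/2+1)(\pi s)^{-m/2}$. By Plancherel's theorem, for every $u\in L^2(\cV)$,
$$
\int_{\mathbb R^m}\Big|\int ue^{i\xi\cdot f}\chi_\tau\,d\cV\Big|^2d\xi=(2\pi)^m\int_{\mathbb R^m}\Big|\int u\chi_\tau\,d\cV^z\Big|^2dz\le(2\pi)^m\sup_z\beta_{\cV^z}(\chi_\tau)\int u^2d\cV.
$$
Combining these facts with~\eqref{beta}, \eqref{chi} and Lemma~\ref{l:maps}(b), we obtain
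$$
\beta_\cV(\Psi_j'')\le2P(\Lambda_j)\frac{\Gamma(m/2+1)}{\Gamma(Q/2+1)}\,\tau^{q/2}s^{-m/2}\le2P(\Lambda_j)\Big(\frac{4e}{\eps^2}\Big)^{q/2}s^{-Q/2}.
$$
Here we used that the ratio of Gamma functions is at most $(m/2)^{-q/2}\le(4/Q)^{q/2}$. Now \eqref{sum}--\eqref{split}, Lemma~\ref{l:maps}(c) and $1/\eps\le Q$ give
$$
\int\big(W_\alpha-(1+C\eps)s\big)_+\,d\cV\le CQR\,(4e/\eps^2)^{q/2}s^{1-Q/2}.
$$
Since $q\le\eps Q$, Lemma~\ref{l:trunc} yields
$$
\int_K(W_\alpha-t)_+^{Q/2}d\cV_h\le Q^C(C/\eps^2)^{\eps Q/2}\,\nu(K)/\theta.
$$

\smallskip
\emph{Step 4: gluing the charts.} Put $F=\bigoplus\eta_\alpha F_\alpha$. By Lemma~\ref{l:maps}, $\beta_\nu(F)\le\theta+\beta_\nu(\phi)$ and
$$
\abs{\nabla F}^2\le4t+\sum\eta_\alpha^2(W_\alpha-t)_+.
$$
Jensen's inequality and $\sum\nu(K_\alpha)\le(Q+1)\nu(\Omega)$ give~\eqref{res} with the stated $\kappa$.\qed

\appendix
\section{Proof of Lemma~\ref{l:free}}\label{app}

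Let $\mathbb U$ be the free nilpotent Lie group of step $r$ whose Lie algebra has generators $E_{ab}$, where $a,b\ge0$ and $1\le a+b\le r$. Put
$$
u(s,t)=\exp\sum s^at^bE_{ab}.
$$
We define the \emph{cost} of a word $\prod u(s_i,t_i)^{\pm1}$ to be $\sum\max(\abs{s_i},\abs{t_i})$.

We claim that the words of cost less than $\delta/2$ fill a neighbourhood of the identity. The images of the elements $u(s,t)$ in the abelianisation of $\mathbb U$ generate a path-connected subgroup, that is, a linear subspace. This subspace is everything, because the monomials $s^at^b$ are linearly independent. As $\mathbb U$ is nilpotent, the elements $u(s,t)$ generate $\mathbb U$. There are countably many word maps, so by Sard's theorem one of them has a regular point. Being polynomial, it has regular points arbitrarily close to $0$. Thus the words of cost less than $\delta/4$ contain a non-empty open set $O$, and $O^{-1}O$ is the required neighbourhood.

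We may therefore fix $\tau=\tau(r,\delta)>0$ such that $u(1,0)^{-1}u(1,\tau)$ is a word of cost less than $\delta/2$.

Diagonalising $\tilde g$, write $\mathbb R^m=V'\oplus V''$, where $V'$ is spanned by the eigenvectors with eigenvalues greater than $\tau^2$. All eigenvalues are at most $1$, and $\dim V'\le\tau^{-2}$. Let $D_{s,t}$ be the endomorphism of $\mathbb F$ that multiplies $V'$ by $s$ and $V''$ by $t$.

Let $z$ lie in the unit ball of $\mathbb F$. Applying $D_{s,t/\tau}$ to a horizontal path from the identity to $z$, we see that $D_{s,t/\tau}z$ is at $\tilde g$-distance at most $\max(\abs s,\abs t)$ from the identity. We can write $\log D_{s,t/\tau}z=\sum s^at^bz_{ab}$. The homomorphism $\mathbb U\to\mathbb F$ defined by $E_{ab}\mapsto z_{ab}$ sends $u(s,t)$ to $D_{s,t/\tau}z$. By the choice of $\tau$, the $\tilde g$-distance between $D_{1,0}z$ and $z$ is therefore less than $\delta/2$.

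Finally, $D_{1,0}z$ lies in the unit ball of the free nilpotent group generated by $V'$. The rank and the step of this group are bounded in terms of $r$ and $\delta$, so its unit ball is covered by $C(r,\delta)$ balls of radius $\delta/2$. Each of them is contained in the $\tilde g$-ball of $\mathbb F$ with the same centre and radius. This proves the lemma.\qed

\end{document}
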